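\documentclass[reqno,fleqn]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Bisymplectomorphisms and Euler's identity]{Bisymplectomorphisms of a bounded symmetric domain and Euler's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Scala, Loi and Roos on the
bisymplectomorphisms of an irreducible bounded symmetric domain, based on
Euler's identity for the moment map of the isotropy group.
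\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $\Omega$ be an irreducible bounded symmetric domain, realized as a circled
domain in a complex vector space $V$, and let $K$ be its isotropy group at $0$.
Besides the flat symplectic form $\omega_0$ inherited from $V$, the domain
carries the K\"ahler form $\omega_-$ of its Bergman metric. Di Scala and Loi
\cite{DL} constructed a diffeomorphism $\Omega\to V$, the symplectic duality,
which takes $\omega_-$ to $\omega_0$ and $\omega_0$ to the Fubini--Study form.
Two maps with this property differ by a \emph{bisymplectomorphism}, a
diffeomorphism $\phi$ of $\Omega$ such that
\[
\phi^*\omega_0=\omega_0,\qquad \phi^*\omega_-=\omega_-.
\]
On the unit disc these are the maps $z\mapsto u(|z|^2)z$ with $|u|=1$. Di Scala,
Loi and Roos \cite[Theorem 4]{DLR} proved that, in general, they are the products
of an element of $K$ and of a radial map modelled on this example. Their proof
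describes the tangent spaces of the manifold of frames and computes $\omega_0$ in
polar coordinates. It then uses a differential system to show that polydiscs go
to polydiscs, studies $\dd\phi(0)$ through limits of frames, and treats in turn
the disc, the polydisc and the general domain.

Here the same statement, in both the smooth and the analytic case (Theorem
\ref{structure}), is deduced from one identity:
\[
D(\phi(z),\phi(z))=D(gz,gz),\qquad g=\dd\phi(0),
\]
where $D(x,y)z=\{x,y,z\}$ is the Jordan triple product of $V$. The left side
satisfies Euler's equation in degree $2$, as one sees by differentiating it once,
so it equals its quadratic part at the origin. Now $z\mapsto \ii D(z,z)$ is, up
to a constant, the moment map of $K$ for $\omega_0$. Hence $\phi\circ g^{-1}$
commutes with the identity component of $K$, and the identity also shows that it
maps each polydisc into itself. This replaces the steps listed above. The converse
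holds because the radial maps lie on flows which are Hamiltonian for both forms.

Several ideas are kept from \cite{DLR}: the fact that $\dd\phi$ intertwines the
Bergman operators, its use at generic points to control spectral values and
eigenlines, the separation of variables on a polydisc, and the appeal to Whitney's
theorem \cite{Whitney}. They are proved again below, except for Whitney's
theorem, and only the standard theory of Jordan triples is assumed. The other
tools (first-order perturbation of an eigenvalue, Euler's identity, Noether's
principle) are classical. Among related works, \cite{DLZ} extends the rank one
case to radial K\"ahler potentials, \cite{HK} studies radial maps and
characterizes the symplectic duality among maps \emph{assumed} to be
$K$-equivariant, and \cite{SS} computes the moment map of $K$ on the compact dual
in Jordan terms. We know of no proof of the general theorem other than that of
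\cite{DLR}.

Section \ref{SEC1} collects the background. Section \ref{SEC2} contains two lemmas
on spectral values, and the theorem is proved in Section \ref{SEC3}.

\section{Hermitian positive Jordan triples}\label{SEC1}

Throughout, $\Omega$ is irreducible of rank $r$. The facts in Subsections
\ref{forms}--\ref{group} are standard; see \cite{Loos}, \cite{Roos}.

\subsection{Notations and symplectic forms}\label{forms}

The triple product $\{x,y,z\}=D(x,y)z$ associated to $\Omega$ is symmetric and
$\C$-bilinear in $(x,z)$, and antilinear in $y$. The form $(x\mid y)=\tr D(x,y)$ is
a Hermitian scalar product, for which $D(x,y)^*=D(y,x)$. With
$Q(x)y=\frac12\{x,y,x\}$, the \emph{Bergman operator}
$B(z,z)=\id-D(z,z)+Q(z)^2$ is self-adjoint, and positive definite for $z\in\Omega$.
The two symplectic forms are
\begin{equation}\label{omega}
\omega_0(\xi,\eta)=-\im(\xi\mid\eta),\qquad
\omega_-(z)(\xi,\eta)=\omega_0\bigl(B(z,z)^{-1}\xi,\eta\bigr).
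\end{equation}

\subsection{Spectral and Peirce decompositions}

A \emph{frame} $\mathbf e=(e_1,\dots,e_r)$ is a maximal sequence of pairwise
orthogonal minimal tripotents. It satisfies
\[
D(e_j,e_k)=0\quad(j\ne k),\qquad D(e_j,e_j)e_j=2e_j,\qquad
(e_j\mid e_k)=p\,\delta_{jk},
\]
where $p>0$ depends only on $\Omega$. Permuting the $e_j$, or multiplying them by
scalars of modulus $1$, gives another frame. Every $z\in V$ has a \emph{spectral
decomposition}
\[
z=\lambda_1e_1+\dots+\lambda_re_r,\qquad \lambda_1\ge\dots\ge\lambda_r\ge0,
\]
in some frame. The \emph{spectral values} $\lambda_j=\lambda_j(z)$ depend only on
$z$. They are continuous and positively homogeneous of degree $1$, and
$\Omega=\{\lambda_1<1\}$. In particular $\Omega$ is the union of the polydiscs
$P(\mathbf e)=\{\sum z_je_j : z_j\in\C,\ |z_j|<1\}$.

A frame defines the \emph{Peirce decomposition}
$V=\bigoplus_{0\le j\le k\le r}V_{jk}$, in which
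\[
V_{00}=0,\qquad V_{jj}=\C e_j,\qquad \dim V_{0j}=b,\qquad \dim V_{jk}=a
\quad(j,k\geq1,\ j<k).
\]
The integers $a>0$ and $b\ge0$ depend only on $\Omega$. If $z=\sum z_je_j$ and
$z_0=0$, then on $V_{jk}$
\begin{equation}\label{peirce}
D(z,z)=|z_j|^2+|z_k|^2,\qquad B(z,z)=(1-|z_j|^2)(1-|z_k|^2).
\end{equation}

\subsection{Linear automorphisms}\label{group}

The group $K$ consists of the $\C$-linear bijections of $V$ which map $\Omega$ onto
itself. It preserves the triple product, hence $\omega_0$ and $\omega_-$. Its Lie
algebra is spanned over $\R$ by the operators $\ii D(y,y)$, $y\in V$, and its
identity component $K^\circ$ is transitive on minimal tripotents.

\subsection{Functional calculus}\label{FC}

An odd function $v:(-1,1)\to\C$ has an \emph{associated map} $\Omega\to V$, which
sends $\sum\lambda_je_j$ to $\sum v(\lambda_j)e_j$. By (\ref{peirce}), the
self-adjoint operator $\frac12D(z,z)$ has its spectrum in $[0,1)$ for $z\in\Omega$,
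and the map associated to $v(t)=tu(t^2)$ is
\begin{equation}\label{radial}
f_u(z)=u\bigl(\tfrac12D(z,z)\bigr)z,\qquad
f_u\Bigl(\sum z_je_j\Bigr)=\sum u(|z_j|^2)\,z_je_j .
\end{equation}

If $u$ is $C^\infty$ (resp. analytic) on $[0,1)$, then so is
$z\mapsto u(\frac12D(z,z))$ on $\Omega$. Indeed, extend $u$ slightly to the left of
$0$ and consider $u(A)$ for self-adjoint $A$. In the analytic case, $u(A)$ is given
locally by Cauchy's integral $\frac1{2\pi\ii}\oint u(\zeta)(\zeta-A)^{-1}\dd\zeta$.
In the smooth case we may assume, the question being local, that $u$ has compact
support. Then $u(A)=\int\widehat u(\tau)\exp(\ii\tau A)\,\dd\tau$ with
$\widehat u$ rapidly decreasing, and the $m$-th derivative of
$A\mapsto\exp(\ii\tau A)$ has norm at most $|\tau|^m$ by Duhamel's formula.

\section{Spectral values}\label{SEC2}

\begin{lemma}\label{spectrum}
The eigenvalues of $B(z,z)$, counted with multiplicity, determine the spectral
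values of $z\in\Omega$.
\end{lemma}

\begin{proof}
Put $\nu_j=1-\lambda_j^2$, so that $0<\nu_1\le\dots\le\nu_r\le\nu_0=1$. By
(\ref{peirce}), the list of eigenvalues consists of the products $\nu_i\nu_j$, each
repeated $\dim V_{ij}$ times. Its least term is $\nu_1^2$. Once
$\nu_1,\dots,\nu_{k-1}$ are known ($2\le k\le r$), delete the terms with
$0\le i\le j<k$. As $a>0$, the least remaining term is $\nu_1\nu_k$, which gives
$\nu_k$.
\end{proof}

\begin{definition}
An element $z\in\Omega$ is \emph{generic} if, with $\lambda_0=0$,
\[
\lambda_i^2+\lambda_k^2\ne2\lambda_j^2,\qquad
(1-\lambda_i^2)(1-\lambda_k^2)\ne(1-\lambda_j^2)^2
\]
whenever $1\le j\le r$, $0\le i\le k\le r$ and $(i,k)\ne(j,j)$.
\end{definition}

This is a variant of the super-regularity of \cite{DLR}. It excludes the zeros of
finitely many nonzero polynomials in the $\lambda_j$. So generic elements form an
open set, which is dense in every polydisc $P(\mathbf e)$, hence in $\Omega$. If
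$z=\sum\lambda_je_j$ is generic, then $\lambda_1>\dots>\lambda_r>0$, and by
(\ref{peirce}) the line $\C e_j$ is the whole eigenspace of $D(z,z)$ for
$2\lambda_j^2$, and of $B(z,z)$ for $(1-\lambda_j^2)^2$.

\begin{lemma}\label{gradient}
Near a generic element $z=\sum\lambda_je_j$, the spectral values are smooth, and
\[
p\,\dd\lambda_j(z)\xi=\re(\xi\mid e_j)=-\omega_0(\ii e_j,\xi)\qquad(\xi\in V).
\]
\end{lemma}

\begin{proof}
As $2\lambda_j^2$ is a simple eigenvalue of the self-adjoint operator $D(z,z)$, it
depends smoothly on $z$. The first-order perturbation formula
\cite[Chapter II]{Kato} gives
\[
p\,\dd(2\lambda_j^2)\,\xi=\bigl((D(\xi,z)+D(z,\xi))e_j\mid e_j\bigr)
=2\re\bigl(D(\xi,z)e_j\mid e_j\bigr).
\]
It remains to note that $\lambda_j>0$ and
\[
\bigl(D(\xi,z)e_j\mid e_j\bigr)=\bigl(D(e_j,z)\xi\mid e_j\bigr)
=\bigl(\xi\mid\{z,e_j,e_j\}\bigr)=2\lambda_j(\xi\mid e_j).\qedhere
\]
\end{proof}

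\section{The bisymplectomorphism group}\label{SEC3}

Denote by $\mathcal B(\Omega)$ the group of $C^\infty$ bisymplectomorphisms of
$\Omega$. It contains $K$.

\subsection{The differential}

\begin{proposition}\label{first}
Let $\phi\in\mathcal B(\Omega)$. Then $\lambda_j\circ\phi=\lambda_j$ for all $j$,
$\phi(0)=0$ and $\dd\phi(0)\in K$. If $z=\sum\lambda_je_j$ is generic and
$\phi(z)=\sum\lambda_j\varepsilon_j$ is the spectral decomposition of its image,
then
\begin{equation}\label{lines}
\dd\phi(z)(\C e_j)=\C\varepsilon_j\qquad(1\le j\le r).
\end{equation}
\end{proposition}

\begin{proof}
Write $L=\dd\phi(z)$. By (\ref{omega}) and the invariance of both forms,
\[
\omega_0\bigl(B(\phi(z),\phi(z))^{-1}L\xi,L\eta\bigr)
=\omega_0\bigl(B(z,z)^{-1}\xi,\eta\bigr)
=\omega_0\bigl(LB(z,z)^{-1}\xi,L\eta\bigr).
\]
Hence $B(\phi(z),\phi(z))=LB(z,z)L^{-1}$. So the two Bergman operators have the
same eigenvalues and multiplicities, and their eigenspaces correspond under $L$.
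Lemma \ref{spectrum} gives $\lambda_j\circ\phi=\lambda_j$. In particular
$\phi(0)=0$, generic elements have generic images, and (\ref{lines}) follows.

Let $g=\dd\phi(0)$. Letting $t\to0^+$ in $\lambda_j(\phi(tz)/t)=\lambda_j(z)$, we
get $\lambda_j\circ g=\lambda_j$. Thus $g$ preserves $\Omega$ and
$(z\mid z)=p\sum\lambda_j^2$. It also preserves $\omega_0$. Therefore it preserves
the real and imaginary parts of the scalar product, so it is $\C$-linear and lies
in $K$.
\end{proof}

\subsection{Euler's identity}

\begin{proposition}\label{euler}
If $\phi\in\mathcal B(\Omega)$ and $g=\dd\phi(0)$, then
\[
D(\phi(z),\phi(z))=D(gz,gz)\qquad(z\in\Omega).
\]
\end{proposition}

\begin{proof}
Put $M(z)=D(\phi(z),\phi(z))$, and let $z$ be generic. By (\ref{lines}),
$\dd\phi(z)e_j=c_j\varepsilon_j$ with $c_j\in\C$. Differentiating
$\lambda_j\circ\phi=\lambda_j$ in the direction $e_j$ gives $\re c_j=1$, by Lemma
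\ref{gradient}. Since $\dd\phi(z)z=\sum\lambda_jc_j\varepsilon_j$, we find
\begin{align*}
\dd M(z)z&=D\bigl(\dd\phi(z)z,\phi(z)\bigr)+D\bigl(\phi(z),\dd\phi(z)z\bigr)\\
&=\sum\lambda_j^2\,(c_j+\overline{c_j})\,D(\varepsilon_j,\varepsilon_j)=2M(z).
\end{align*}
By density, $\dd M(z)z=2M(z)$ for every $z\in\Omega$. So
$t^{-2}M(tz)=D(\phi(tz)/t,\phi(tz)/t)$ is constant for $0<t\le1$. Its value at
$t=1$ is $M(z)$, and its limit at $t=0$ is $D(gz,gz)$.
\end{proof}

\subsection{Radial maps}

\begin{proposition}\label{necessary}
Let $f\in\mathcal B(\Omega)$ with $\dd f(0)=\id$. Then $f=f_u$ for a $C^\infty$
function $u:[0,1)\to S^1$ with $u(0)=1$. If $f$ is analytic, so is $u$.
\end{proposition}

\begin{proof}
By Proposition \ref{euler},
\begin{equation}\label{moment}
D(f(z),f(z))=D(z,z)\qquad(z\in\Omega).
\end{equation}

We show first that $f$ commutes with $K^\circ$. For $y\in V$, the function
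\[
h_y(z)=\tfrac12\bigl(D(z,z)y\mid y\bigr)=\tfrac12\bigl(D(y,y)z\mid z\bigr)
\]
satisfies $\dd h_y(z)\xi=-\omega_0(\ii D(y,y)z,\xi)$, so its Hamiltonian flow is
$\exp(\ii sD(y,y))$. The map $f$ preserves $\omega_0$, and preserves $h_y$ by
(\ref{moment}). It therefore commutes with these flows, which generate $K^\circ$.

Next, fix a frame $\mathbf e$. We claim that, for $z=\sum z_je_j\in P(\mathbf e)$,
\begin{equation}\label{split}
f(z)=\sum w_j(z)e_j\quad\text{with }|w_j(z)|=|z_j|,\qquad
\dd f(z)(\C e_j)\subset\C e_j .
\end{equation}
By density we may take $z$ generic. After permuting the $e_j$ and changing their
phases, we may also assume that $z_j=\lambda_j(z)$. Write
$f(z)=\sum\lambda_j\varepsilon_j$. By (\ref{moment}), both $\C\varepsilon_j$ and
$\C e_j$ are the eigenspace of $D(z,z)$ for $2\lambda_j^2$. So $\varepsilon_j$ is a
unimodular multiple of $e_j$, and (\ref{split}) follows from (\ref{lines}). The last
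relation in (\ref{split}) says that $w_j$ depends on $z_j$ alone. Consequently
\begin{equation}\label{sum}
f\Bigl(\sum z_je_j\Bigr)=\sum f(z_je_j),\qquad f(z_je_j)\in\C e_j .
\end{equation}

Define $v:(-1,1)\to\C$ by $f(te_1)=v(t)e_1$. Since $f$ commutes with $K^\circ$, we
have $f(te)=v(t)e$ for \emph{every} minimal tripotent $e$. The choice $e=-e_1$
shows that $v$ is odd, and (\ref{sum}), applied to an arbitrary frame, shows that
$f$ is the map associated to $v$.

Finally, $|v(t)|=|t|$ and $v'(0)=1$. So $v(t)/t=\int_0^1v'(st)\,\dd s$ is a smooth
even function with values in $S^1$, equal to $1$ at $0$. By Whitney's theorem
\cite{Whitney}, a smooth even function on $(-1,1)$ has the form $u(t^2)$ with $u$
smooth on $[0,1)$. If $f$ is analytic, so is $v(t)/t$; its Taylor series at $0$ is
even, and $u$ is analytic.
\end{proof}

\begin{proposition}\label{sufficient}
Let $u:[0,1)\to S^1$ be $C^\infty$ (resp. analytic), with $u(0)=1$. Then $f_u$ is a
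$C^\infty$ (resp. analytic) bisymplectomorphism, and $\dd f_u(0)=\id$.
\end{proposition}

\begin{proof}
Write $u=\exp(\ii\theta)$, with $\theta$ real and of the same class as $u$. By
Subsection \ref{FC}, the maps
\[
\Phi_s(z)=\exp\bigl(\ii s\,\theta(\tfrac12D(z,z))\bigr)z\qquad(s\in\R)
\]
are of that class in $(s,z)$. By (\ref{radial}) they form a one-parameter group of
diffeomorphisms of $\Omega$, with $\Phi_1=f_u$ and $\dd f_u(0)=u(0)\id=\id$. The
generator is $X(z)=\sum\lambda_j\theta(\lambda_j^2)\,\ii e_j$. On the set of generic
elements, Lemma \ref{gradient}, (\ref{omega}) and (\ref{peirce}) give
\[
\iota_X\omega_0=-p\sum\lambda_j\theta(\lambda_j^2)\,\dd\lambda_j,\qquad
\iota_X\omega_-=-p\sum\frac{\lambda_j\theta(\lambda_j^2)}{(1-\lambda_j^2)^2}\,
\dd\lambda_j .
\]
Both forms are closed there, hence on $\Omega$ by density. By Cartan's formula,
$\Phi_s$ preserves $\omega_0$ and $\omega_-$.
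\end{proof}

\subsection{The structure theorem}

\begin{theorem}[Di Scala--Loi--Roos]\label{structure}
Let $\Omega$ be an irreducible circled bounded symmetric domain, with isotropy
group $K$ at $0$. A map $\phi:\Omega\to\Omega$ is a $C^\infty$ (resp. analytic)
bisymplectomorphism if and only if $\phi=f\circ g$, where $g\in K$ and $f$ is the
map associated to $v(t)=tu(t^2)$, for some $C^\infty$ (resp. analytic) function
$u:[0,1)\to S^1$ with $u(0)=1$. In that case $g=\dd\phi(0)$.
\end{theorem}

\begin{proof}
If $\phi$ is a bisymplectomorphism, then $g=\dd\phi(0)$ lies in $K$ by Proposition
\ref{first}, and Proposition \ref{necessary} applies to $f=\phi\circ g^{-1}$. The
converse, and the relation $g=\dd\phi(0)$, follow from Proposition \ref{sufficient}
and $K\subset\mathcal B(\Omega)$.
\end{proof}

By (\ref{radial}), $f_u$ determines $u$, commutes with $K$, and satisfies
$f_{u_1}\circ f_{u_2}=f_{u_1u_2}$. Thus $\mathcal B(\Omega)$ is the direct product
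of $K$ and the Abelian group of smooth functions $u:[0,1)\to S^1$ with $u(0)=1$.

\begin{thebibliography}{9}

\bibitem{DL} A. J. Di Scala, A. Loi, \emph{Symplectic duality of symmetric
spaces}, Adv. Math. \textbf{217} (2008), 2336--2352.

\bibitem{DLR} A. J. Di Scala, A. Loi, G. Roos, \emph{The bisymplectomorphism group
of a bounded symmetric domain}, Transform. Groups \textbf{13} (2008), 283--304;
arXiv:0707.2125.

\bibitem{DLZ} A. J. Di Scala, A. Loi, F. Zuddas, \emph{Symplectic duality between
complex domains}, arXiv:0803.3536.

\bibitem{HK} T. Hashinaga, T. Kajigaya, \emph{Equivariant realizations of Hermitian
symmetric space of noncompact type}, arXiv:2012.05039.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed.,
Springer, Berlin, 1976.

\bibitem{Loos} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, Lecture
notes, University of California, Irvine, 1977.

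\bibitem{Roos} G. Roos, \emph{Jordan triple systems}, in: Analysis and geometry on
complex homogeneous domains, Progr. Math. \textbf{185}, Birkh\"auser, Boston, 2000.

\bibitem{SS} B. Schwarz, H. Sepp\"anen, \emph{Symplectic branching laws and
Hermitian symmetric spaces}, arXiv:1110.6324.

\bibitem{Whitney} H. Whitney, \emph{Differentiable even functions}, Duke Math. J.
\textbf{10} (1943), 159--160.

\end{thebibliography}
\end{document}
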